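\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Classification of the acquisition surfaces that admit backprojection
formulae insensitive to exterior sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known filtration/backprojection formulae for the spherical mean transform
with centers on a sphere or an ellipsoid fail when a part of the source lies
outside the acquisition surface. Kunyansky's formulae for a cube and several
other polyhedra do not. We find all piecewise smooth closed surfaces, in every
odd dimension, for which a causal formula with this property exists. They are
precisely the boundaries of the alcoves of affine reflection groups. The
formulae we consider may involve derivatives of any order, arbitrary weights,
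and many spheres for each detector. In 3D the admissible domains are the
cuboids, three families of prisms, and three tetrahedra. For a sphere, no such
formula exists at any point other than the center.
\end{abstract}

\section*{Introduction}

In thermo- and photoacoustic tomography a short electromagnetic pulse creates
an initial pressure $f(x)$ in a body, and the resulting acoustic wave is
recorded on the boundary of a domain $\Omega$. When the speed of sound is
constant, finding $f$ amounts to inverting the spherical mean transform with
centers on $\partial\Omega$; see the survey \cite{KuKu}. Explicit formulae of
the filtration/backprojection (FBP) type are of particular value here. In 3D
they recover $f(x)$ from a few derivatives of the signal, taken at isolated
moments of time for each detector.

Such formulae are known for a sphere \cite{FPR,XuWang,FHR,Ku07}, for
ellipsoids \cite{Natt,Halt}, and for oscillatory algebraic surfaces
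\cite{Pal}. Among smooth strictly convex domains, the universal backprojection
formula of \cite{XuWang} is exact only for ellipsoids \cite{AKun}.

These results require $f$ to be supported inside the acquisition surface. If
the irradiated body extends beyond the detectors, the formulae give a wrong
image even inside $\Omega$. Time reversal and eigenfunction expansions do not
have this defect \cite{AK,KuKu}, but they are not of the FBP type. In
\cite{Ku11} Kunyansky obtained the first FBP formulae that are insensitive to
exterior sources. They hold for a cube and certain other polyhedra, and are
based on replicating the data by odd reflections. To our knowledge, it has
remained unknown whether a formula with the same property exists for a sphere,
for any other curved surface, or for a polyhedron that does not tile the space
by reflections.

We answer this question in odd dimensions, for formulae that use at each
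detector only the signal arriving no earlier than the direct wave from the
reconstruction point. Such a formula exists at all points of $\Omega$ if and
only if $\Omega$ is an \emph{alcove}, that is, a bounded chamber of a discrete
group generated by reflections (Theorem~\ref{T:main}). We do not assume that
the formula comes from reflections or potentials, and we do not restrict how it
depends on the reconstruction point. The same proof shows that alcoves are the
only domains of our class in which the Dirichlet problem for the wave equation
obeys the Huygens principle.

The sufficiency part is the method of images, as used in \cite{Ku11}; see also
\cite{Berard}. The domains to which that particular method applies were studied
by Keller \cite{Keller}. The new part is necessity. Its main step extends to
progressing waves of any finite order an observation of Friedlander
\cite{Fried}, who related simple progressing waves to Dupin cyclides. The
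computation at an edge is a variant of the classical ones in \cite{CJ,CT}.

The paper is organized as follows. Section~\ref{S:form} defines the class of
formulae under consideration, and Section~\ref{S:alcoves} constructs them for
alcoves. In Section~\ref{S:reversal} we show that every formula of this class
is, up to a differential operator, time reversal. Sections~\ref{S:curved} and
\ref{S:edges} rule out curved faces and inadmissible dihedral angles.
The classification is completed in Section~\ref{S:class}.

\section{Formulation of the problem\label{S:form}}

Throughout the paper the dimension $d\geq3$ is odd, and $\Omega\subset
\mathbb{R}^{d}$ is a bounded Lipschitz domain with connected exterior. We
assume that $\partial\Omega$ is piecewise smooth: it contains a dense
relatively open subset $\Gamma$ that is a $C^{\infty}$ hypersurface with
finitely many components. The exterior unit normal is denoted by $n$.

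\subsection{Wave equation and spherical means}

The pressure $p(z,t)$ solves
\begin{equation}
p_{tt}=\Delta p,\qquad p(\cdot,0)=f,\qquad p_{t}(\cdot,0)=0,
\label{E:wave}
\end{equation}
where $f\in C_{0}^{\infty}(\mathbb{R}^{d})$ is \emph{not} assumed to be
supported in $\Omega$. Let $G^{+}$ and $G^{-}$ be the retarded and advanced
fundamental solutions, and let $E=G^{+}-G^{-}$. Then $p=E_{t}\ast f$. Since $d$
is odd, $G^{\pm}$ is supported on the cone $t=\pm|z|$, and $p$ vanishes on
$\overline{\Omega}$ for large $t$.

The pressure is related to the spherical means $M(y,t)$ of $f$ by
\[
p(y,t)=c_{d}\,\partial_{t}(t^{-1}\partial_{t})^{(d-3)/2}\,t^{d-2}M(y,t).
\]
Integrating from infinity, we find a polynomial $q$ such that
\begin{equation}
t^{d-2}M(y,t)=\int_{t}^{\infty}q(t,s)\,p(y,s)\,ds. \label{E:means}
\end{equation}

\subsection{Backprojection formulae}

Fix $x\in\Omega$. We consider kernels of the form
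\begin{equation}
K=\sum_{j=0}^{N}\partial_{t}^{j}\mu_{j},\qquad\langle K,p\rangle=\sum
_{j=0}^{N}(-1)^{j}\int\partial_{t}^{j}p(y,t)\,d\mu_{j}(y,t), \label{E:kernel}
\end{equation}
where the $\mu_{j}$ are signed Radon measures on $\partial\Omega\times
[0,\infty)$ whose total variation over $\{t\leq T\}$ grows at most polynomially
in $T$. We say that $K$ is an \emph{exterior-exact backprojection formula at}
$x$ if the following conditions hold:

\begin{itemize}
\item[(E)] $f(x)=\langle K,p\rangle$ for every $f\in C_{0}^{\infty}
(\mathbb{R}^{d})$;

\item[(C)] $K$ vanishes for $t<|x-y|$;

\item[(B)] the support of some time derivative $\partial_{t}^{k}K$ is nowhere
dense in $\partial\Omega\times\mathbb{R}$.
\end{itemize}

Condition (C) is causality. Condition (B) is a weak way of saying that only
isolated radii are used. For example, it holds for every formula
\[
f(x)=\sum_{i}\sum_{j=0}^{N}\int_{\partial\Omega}b_{ij}(x,y)\,(\partial_{t}
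^{j}p)(y,\varphi_{i}(x,y))\,dS(y)
\]
with a locally finite family of continuous functions $\varphi_{i}$. By
(\ref{E:means}), it also holds if $p$ is replaced here by $M$. The
odd-dimensional formulae of \cite{FPR,XuWang,Natt,Halt} for closed surfaces
satisfy (B) and (C), with the single radius $\varphi=|x-y|$.

Let $E_{\Omega}(x,z,t)$ solve the wave equation in $(z,t)\in\Omega
\times(0,\infty)$ with zero Dirichlet data and initial data $(0,\delta_{x})$.
We extend it by zero to $t<0$. The \emph{kernel of time reversal} is
\[
H(x,y,t)=-\frac{\partial}{\partial n_{y}}E_{\Omega}(x,y,t),\qquad y\in\Gamma.
\]

\section{Explicit inversion formulae for alcoves\label{S:alcoves}}

Let $\Omega$ be an alcove, and let $\mathcal{W}$ be the group generated by the
reflections in its faces. Odd reflections give, for $t>0$,
\[
E_{\Omega}(x,z,t)=\sum_{w\in\mathcal{W}}\operatorname{sgn}(w)\,G^{+}(z-wx,t),
\]
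and the sum is locally finite. Apply Green's formula to $E_{\Omega}$ and $p$ in
$\Omega\times(0,T)$, with $T$ so large that $p=0$ on $\overline{\Omega}$ for
$t\geq T$. We obtain
\begin{equation}
f(x)=\int_{0}^{\infty}\int_{\partial\Omega}H(x,y,t)\,p(y,t)\,dS(y)\,dt.
\label{E:reversal}
\end{equation}
No assumption on the location of the support of $f$ was used.

The kernel $H$ has the form (\ref{E:kernel}) and is supported on the locally
finite family of graphs $t=|y-wx|$. Moreover, $|y-wx|\geq|y-x|$ whenever $x$
and $y$ lie in the same closed chamber. Thus (E), (C) and (B) hold. In 3D,
formula (\ref{E:reversal}) reads
\begin{equation}
f(x)=-\frac{1}{4\pi}\sum_{w\in\mathcal{W}}\operatorname{sgn}(w)\int
_{\partial\Omega}\frac{n\cdot(y-wx)}{|y-wx|}\left.  \left(  \frac{\partial
}{\partial t}\frac{p(y,t)}{t}\right)  \right\vert _{t=|y-wx|}dS(y).
\label{E:3d}
\end{equation}
For a cube this is the formula of \cite{Ku11}, with the point $x$ replicated
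instead of the data. We have proven the following.

\begin{theorem}
\label{T:suff}If $\Omega$ is an alcove, then (\ref{E:reversal}) is an
exterior-exact backprojection formula at every $x\in\Omega$.
\end{theorem}

\section{Reduction to time reversal\label{S:reversal}}

Condition (E) does not determine $K$, because the waves (\ref{E:wave}) are even
in time. In this section we show that (C) leaves very little freedom. Let $K$
satisfy (E) and (C) at $x$.

\subsection{The wave generated by the kernel}

We regard $K$ as a distribution on $\mathbb{R}^{d}\times\mathbb{R}$. Its
convolutions with $G^{\pm}$ are well defined, since $K$ has bounded spatial
support and $G^{\pm}$ is supported on the light cone. The distribution
$V=E\ast K$ solves the free wave equation in the whole space. Since $E_{t}$ is
even in $z$ and in $t$, we have $\langle V_{t}(\cdot,0),f\rangle=\langle
K,p\rangle$. Hence (E) says that
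\begin{equation}
V_{t}(\cdot,0)=\delta_{x}. \label{E:velocity}
\end{equation}
In other words, $V(z,t)-V(z,-t)=2E(z-x,t)$.

Put $\check{K}(y,t)=K(y,-t)$ and
\[
F=K+\check{K}-2\,\delta_{x}\otimes\delta(t).
\]
Since $(E\ast\check{K})(z,t)=-V(z,-t)$, we have $E\ast F=0$. Therefore
\[
W:=G^{+}\ast F=G^{-}\ast F.
\]

Choose $R$ with $\overline{\Omega}\subset\{|z|<R/2\}$. We claim that for
$|z|>R$ the function $W$ is a polynomial in $t$, of degree bounded
independently of $z$.

To see this, take the Fourier transform in $t$, with dual variable $\lambda$.
For $\lambda\neq0$, $\hat{E}(z,\lambda)$ is a nonzero multiple of
$\int_{S^{d-1}}e^{i\lambda z\cdot\omega}d\omega$. Expand the identity
$E\ast F=0$ in spherical harmonics. It follows that, as a distribution in
$\lambda\neq0$, $\hat{F}$ annihilates every regular solution
\[
|y|^{1-d/2}J_{l+d/2-1}(|\lambda||y|)\,Y_{l}(y/|y|)
\]
of the Helmholtz equation. By Gegenbauer's addition theorem, $\hat{G}
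^{+}(z-y,\lambda)$ is a series in these solutions for $|z|>R$ and $|y|<R/2$.
The series converges with all derivatives, locally uniformly in $\lambda\neq0$.
Thus $\hat{W}(z,\cdot)$ is supported at $\lambda=0$. The order and the
polynomial growth of $W(z,\cdot)$ are bounded uniformly in $z$, which proves
the claim.

Choose $k$ so large that $\partial_{t}^{2k}W=0$ for $|z|>R$, and set
$L=\partial_{t}^{2k}K$. By (C) and the triangle inequality, $G^{+}\ast K$ is
supported in $\{t\geq|z-x|\}$, and $G^{-}\ast\check{K}$ is supported in
$\{t\leq-|z-x|\}$. Consequently $W=G^{-}\ast K$ for $t>-|z-x|$, and
\begin{equation}
\partial_{t}^{2k}V=G^{+}\ast L\qquad\text{for }|z|>R,\quad t>-|z-x|.
\label{E:outside}
\end{equation}
In particular, $\partial_{t}^{2k}V$ vanishes for $|z|>R$, $|t|<|z-x|$.

We now use the global Holmgren theorem \cite[Section 8.6]{Horm}: a free wave
that vanishes near the segment $\{z\}\times(-T,T)$ vanishes in the double cone
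$|z^{\prime}-z|+|t|<T$. Given $z^{\prime}\neq x$, take $z$ far away on the ray
from $x$ through $z^{\prime}$, and $T=|z-x|$. We conclude that the Cauchy data
of $\partial_{t}^{2k}V$ at $t=0$ are supported at the point $x$.

The initial value of $\partial_{t}^{2k}V$ is therefore a finite combination of
derivatives of $\delta_{x}$. Its initial velocity is $\Delta^{k}\delta_{x}$, by
(\ref{E:velocity}). Hence there is a polynomial $P$ such that
\begin{equation}
\partial_{t}^{2k}V=\mathcal{D}E(z-x,t),\qquad\mathcal{D}=\partial_{t}
^{2k}+\partial_{t}P(\partial_{x}). \label{E:D}
\end{equation}
Here and below $\mathcal{D}$ has constant coefficients and is evaluated at the
given point $x$. Combining (\ref{E:outside}) and (\ref{E:D}), we obtain
\begin{equation}
(G^{+}\ast L)(z,t)=\mathcal{D}G^{+}(z-x,t),\qquad|z|>R,\quad t\in\mathbb{R}.
\label{E:extinction}
\end{equation}

\subsection{Identification of the kernel}

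Take the Laplace transform of (\ref{E:extinction}) with parameter $\tau>0$. Let
$g_{\tau}$ be the decaying fundamental solution of $\tau^{2}-\Delta$. The
transform of $L$ is a finite measure $\ell_{\tau}$ on $\partial\Omega$, and
\[
\int g_{\tau}(z-y)\,d\ell_{\tau}(y)=\left(  \tau^{2k}+\tau P(\partial
_{x})\right)  g_{\tau}(z-x).
\]
By analyticity this holds for all $z\notin\overline{\Omega}$.

Let $v$ solve $(\tau^{2}-\Delta)v=0$ near $\overline{\Omega}$. Multiplying $v$
by a cut-off function, we see that near $\overline{\Omega}$ it is the
convolution of $g_{\tau}$ with a function supported outside $\overline{\Omega}
$. Therefore
\begin{equation}
\int v\,d\ell_{\tau}=\left(  \tau^{2k}+\tau P(\partial)\right)  v(x).
\label{E:balayage}
\end{equation}

Such solutions are dense in $C(\partial\Omega)$. Indeed, extend given boundary
data continuously, and solve the Dirichlet problem with the extended data in
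smooth domains that decrease to $\overline{\Omega}$. The barriers provided by
the uniform exterior cone condition show that these solutions converge to the
given data uniformly on $\partial\Omega$. By the maximum principle,
(\ref{E:balayage}) then holds for the solution $v$ of the Dirichlet problem in
$\Omega$ with arbitrary continuous data.

Thus $\ell_{\tau}$ is the result of applying $\tau^{2k}+\tau P(\partial_{x})$
to the Poisson kernel of $\tau^{2}-\Delta$. On $\Gamma$ the Poisson kernel is
the Laplace transform of $H$. This proves the following.

\begin{theorem}
\label{T:reduction}Let $K$ satisfy (E) and (C) at $x$. For every sufficiently
large $k$ there is a polynomial $P$ such that $\partial_{t}^{2k}K=\mathcal{D}
H(x,\cdot,\cdot)$ on $\Gamma\times\mathbb{R}$, where $\mathcal{D}$ is given by
(\ref{E:D}). If $K$ also satisfies (B), then, for large $k$, $\mathcal{D}H$
vanishes in every open subset of $\Gamma\times\mathbb{R}$ in which it is
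continuous.
\end{theorem}

Condition (C) can be dropped if the formula is required to return $p(x,0)$ for
waves with arbitrary initial velocity in $C_{0}^{\infty}$ as well. In that case
$V(\cdot,0)=0$, and the argument above applies to $F=K-\delta_{x}\otimes
\delta(t)$. The polynomial $W$ now vanishes for $t<0$, so (\ref{E:extinction})
holds with $L=K$ and $\mathcal{D}=1$. Hence $K=H$ on $\Gamma\times\mathbb{R}$.

\section{Curved acquisition surfaces\label{S:curved}}

We show next that a curved boundary always produces a tail behind the direct
wave, and that no operator $\mathcal{D}$ can remove it. Since the order of
$\mathcal{D}$ is arbitrary, it is not enough to compute a few terms of the
geometric optics expansion. Instead, we continue all the terms to a focal
point.

\subsection{Progressing waves}

Put $\chi_{j}(t)=t_{+}^{j}/j!$ and $\chi_{-j-1}=\delta^{(j)}$ for $j\geq0$, so
that $\chi_{j}^{\prime}=\chi_{j-1}$ for all integers $j$. A series
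$\sum_{j\geq0}a_{j}(z)\chi_{j-m-1}(t-\varphi(z))$ with $|\nabla\varphi|=1$
formally solves the wave equation if
\begin{equation}
2\nabla\varphi\cdot\nabla a_{j}+(\Delta\varphi)\,a_{j}=\Delta a_{j-1},\qquad
j\geq0,\quad a_{-1}=0. \label{E:transport}
\end{equation}

Suppose that the rays are parametrized by their directions $\omega=\nabla
\varphi$. Then they have the form
\[
z=\nabla h(\omega)+s\omega,\qquad s=\varphi(z),
\]
where the support function $h(\omega)=z\cdot\omega-\varphi(z)$ is extended to
be homogeneous of degree one. Let $\mathcal{R}(\omega)$ be the restriction of
the Hessian of $h$ to $\omega^{\perp}$. Its eigenvalues are the principal radii
of the front $s=0$.

Put $J=\det(s+\mathcal{R})$. In the coordinates $(\omega,s)$ the Euclidean
metric is $ds^{2}+|(s+\mathcal{R})d\omega|^{2}$. Hence $\Delta\varphi=J_{s}/J$
and
\begin{equation}
\Delta a=a_{ss}+\frac{J_{s}}{J}a_{s}+\frac{1}{J}\operatorname{div}_{\omega
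}\left(  J(s+\mathcal{R})^{-2}\nabla_{\omega}a\right)  , \label{E:laplace}
\end{equation}
where the divergence and the gradient are taken on the unit sphere.

We call the ray with direction $\omega_{0}$ a \emph{fold ray} if $\mathcal{R}$
has near $\omega_{0}$ a simple eigenvalue $\varrho(\omega)$, with unit
eigenvector $e(\omega)$, such that $\gamma:=e\cdot\nabla_{\omega}\varrho$ is
nonzero at $\omega_{0}$.

\begin{lemma}
\label{L:fold}Let smooth functions $a_{j}$ satisfy (\ref{E:transport}) near a
point $(\omega_{0},s_{0})$ at which $J\neq0$. Then each $a_{j}(\omega
_{0},\cdot)$ is analytic. If the ray is a fold ray and $a_{0}(\omega_{0}
,s_{0})\neq0$, then none of the functions $a_{j}(\omega_{0},\cdot)$ vanishes
identically.
\end{lemma}

\noindent\textbf{Proof.} Equations (\ref{E:transport}) give
\begin{equation}
a_{j}=J^{-1/2}\left(  C_{j}(\omega)+\frac{1}{2}\int_{s_{0}}^{s}J^{1/2}\,\Delta
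a_{j-1}\,ds\right)  . \label{E:solved}
\end{equation}
By (\ref{E:laplace}) and induction, $a_{j}$ continues holomorphically in $s$
along any path avoiding the zeros of $J$, with smooth dependence on $\omega$.
This proves the first statement.

For the second, continue to a punctured neighborhood of $s=-\varrho(\omega)$,
and use the variable $\rho=s+\varrho(\omega)$. For a half-integer $\beta>0$ let
$\mathcal{S}_{\beta}$ be the set of finite sums
\[
\rho^{-\beta}\sum_{l\geq0}(\log\rho)^{l}g_{l}(\rho,\omega),
\]
where the $g_{l}$ are holomorphic near $\rho=0$ and smooth in $\omega$.

Since $\varrho$ is simple, $J/\rho$ is holomorphic and nonzero near $\rho=0$,
and $(s+\mathcal{R})^{-2}-\rho^{-2}\,e\otimes e$ is holomorphic. The gradient
in $\omega$ at fixed $s$ equals the gradient at fixed $\rho$ plus
$(\nabla_{\omega}\varrho)\,\partial_{\rho}$. It follows from (\ref{E:laplace})
that $\Delta$ maps $\mathcal{S}_{\beta}$ to $\mathcal{S}_{\beta+4}$. Moreover,
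modulo $\mathcal{S}_{\beta+3}$,
\[
\Delta\left(  c(\omega)\rho^{-\beta}\right)  \equiv c\,\gamma^{2}\rho
^{-1}\partial_{\rho}\left(  \rho^{-1}\partial_{\rho}\rho^{-\beta}\right)
=\beta(\beta+2)\,\gamma^{2}c\,\rho^{-\beta-4}.
\]

Put $\beta_{j}=3j+1/2$. We have $a_{0}=C_{0}J^{-1/2}$, so $a_{0}=c_{0}
(\omega)\rho^{-1/2}(1+O(\rho))$ with $c_{0}(\omega_{0})\neq0$. Termwise
integration in (\ref{E:solved}) shows by induction that
\[
a_{j+1}\equiv c_{j+1}\rho^{-\beta_{j+1}}\pmod{\mathcal{S}_{\beta_{j+1}-1}},
\qquad c_{j+1}=-\frac{\beta_{j}(\beta_{j}+2)}{2\beta_{j}+5}\,\gamma^{2}c_{j}.
\]
All the numbers $c_{j}(\omega_{0})$ are nonzero. Thus the continuation of each
$a_{j}(\omega_{0},\cdot)$ is unbounded as $\rho\rightarrow0$. $\square$

\subsection{The reflected wave\label{S:reflected}}

Suppose that there is an exterior-exact backprojection formula at $x$, and let
$\mathcal{D}$ be the operator from Theorem~\ref{T:reduction}. The function
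$u=\mathcal{D}E_{\Omega}(x,\cdot,\cdot)$ is a Dirichlet wave, and
$-\partial_{n}u=\mathcal{D}H$.

Until it reaches the boundary, $u$ coincides with
\[
u^{\mathrm{in}}=\mathcal{D}G^{+}(z-x,t)=\sum_{j=0}^{m}\alpha_{j}(z)\,\chi
_{j-m-1}(t-|z-x|).
\]
The sum is finite because $d$ is odd. It is nonzero because the initial
velocity is $\Delta^{k}\delta_{x}$. We choose $m$ so that $\alpha_{0}\not\equiv
0$. The coefficient $\alpha_{0}$ is $|z-x|^{(1-d)/2}$ times an analytic
function of the direction, so it is nonzero on a dense open set of rays.

Consider an open set of points $y\in\Gamma$ that are reached directly and
transversally by rays from $x$. Assume that near $(y,|y-x|)$ the only
singularities of $u$ come from these rays and their first reflections. Then the
standard geometric optics construction (see \cite{FriedBook,Horm}) gives, near
these points,
\begin{equation}
u\sim u^{\mathrm{in}}-\sum_{j\geq0}a_{j}(z)\,\chi_{j-m-1}(t-\varphi(z)).
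\label{E:optics}
\end{equation}
The remainder is as smooth as we please if enough terms are kept. Here
$\varphi$ is the reflected phase, and the $a_{j}$ satisfy (\ref{E:transport}).
On $\Gamma$ we have $\varphi=|y-x|$, $a_{j}=\alpha_{j}$ for $j\leq m$, and
$a_{j}=0$ for $j>m$.

By (\ref{E:optics}), $\partial_{n}u$ is smooth for $t$ slightly larger than
$|y-x|$, up to the front. By Theorem~\ref{T:reduction} it vanishes there. Its
Taylor coefficients at the front are, up to sign,
\[
\partial_{n}a_{j}-(\partial_{n}\varphi)\,a_{j+1},\qquad j>m.
\]
Therefore $a_{j}=\partial_{n}a_{j}=0$ on $\Gamma$ for all $j>m$.

In fact these coefficients vanish on $\Gamma$ to infinite order. Let $\sigma$
be the distance to $\Gamma$, and suppose that $a_{j}=\sigma^{l}b_{j}$ for all
$j>m$, with smooth $b_{j}$ and $l\geq2$. Equation (\ref{E:transport}) for
$a_{j+1}$ gives $\Delta a_{j}=O(\sigma^{l-1})$. On the other hand,
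\[
\Delta a_{j}=l(l-1)\sigma^{l-2}b_{j}+O(\sigma^{l-1}).
\]
Hence $b_{j}=0$ on $\Gamma$, and $l$ can be increased by one.

Where the reflected rays are parametrized by their directions, $a_{m+1}$ is
analytic along each ray. Being flat at the point of reflection, it vanishes
identically. Fold rays form an open set, and $a_{0}\neq0$ on a dense set of
rays. Lemma~\ref{L:fold} now shows that \emph{none of the reflected rays under
consideration is a fold ray}.

\subsection{Flatness of the faces}

Suppose that $\Gamma$ has a nonzero principal curvature at some point. Choose
coordinates centered there, in which $\Omega$ is locally given by
\[
z_{d}>\tfrac{1}{2}Q(z^{\prime})+O(|z^{\prime}|^{3}),\qquad Q(z^{\prime}
)=\sum_{i<d}\kappa_{i}z_{i}^{2},\qquad\kappa_{1}\neq0.
\]
Take $x=\varepsilon e_{d}$, and dilate space and time by $1/\varepsilon$. Then
$x=e_{d}$, and the boundary is $z_{d}=\frac{\varepsilon}{2}Q(z^{\prime
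})+O(\varepsilon^{2})$, in the $C^{\infty}$ sense on bounded sets. Fix any
bounded time interval. For small $\varepsilon$, each ray from $x$ meets the
boundary at most once during this interval, and does so transversally. By the
finite speed of propagation, (\ref{E:optics}) applies.

The support function $h(\omega)$ of the reflected front is the critical value
of $y\cdot\omega-|y-x|$ over the boundary points $y$. For $\varepsilon=0$ and
$\omega_{d}>0$ the critical point is $y=(\omega^{\prime}/\omega_{d},0)$. It is
nondegenerate, the critical value is $-\omega_{d}$, and the derivative of
$y\cdot\omega-|y-x|$ in $y_{d}$ at this point is $2\omega_{d}$. Therefore
\[
h(\omega)=-\omega_{d}+\varepsilon\,\frac{Q(\omega^{\prime})}{\omega_{d}
}+O(\varepsilon^{2}),
\]
with all derivatives, locally uniformly in $\{\omega_{d}>0\}$.

Thus $\mathcal{R}/\varepsilon$ converges to the Hessian of $Q(\omega^{\prime
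})/\omega_{d}$ on $\omega^{\perp}$. At $\omega=(\sin\theta,0,\dots,0,\cos
\theta)$ this Hessian has the eigenvalues
\[
\frac{2\kappa_{1}}{\cos^{3}\theta}\quad\text{(eigenvector }\partial
\omega/\partial\theta\text{)},\qquad\frac{2\kappa_{i}}{\cos\theta}
\quad\text{(eigenvectors }e_{i},\ 1<i<d\text{)}.
\]
For all but finitely many $\theta\in(0,\pi/2)$ the first eigenvalue is simple.
Its derivative along its own eigenvector is $6\kappa_{1}\sin\theta/\cos
^{4}\theta\neq0$.

Both properties persist under small $C^{1}$ perturbations. Hence, for all small
$\varepsilon$, the reflected ray with this direction is a fold ray. The choice
of $\varepsilon$ does not depend on $\mathcal{D}$, so there is no formula at
the corresponding point $x$. We have proven

\begin{theorem}
\label{T:flat}If there is an exterior-exact backprojection formula at every
point of $\Omega$, then every component of $\Gamma$ lies in a hyperplane.
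\end{theorem}

\subsection{The sphere}

For the unit ball we can treat every point $x\neq0$. All the rays from $x$
remain uniformly transversal to the sphere, and a ray that has been reflected
reaches a boundary point $y$ strictly later than the direct one. Hence
(\ref{E:optics}) holds near $(y,|y-x|)$ for every $y$.

The reflected front is a hypersurface of revolution about the line through $x$
and the center. Let $\theta$ be the angle of incidence at $y$. The principal
curvatures of the front at $y$ are
\[
\frac{1}{|y-x|}-\frac{2}{\cos\theta}\qquad\text{and}\qquad\frac{1}{|y-x|}
-2\cos\theta,
\]
the first one corresponding to the meridian. They are distinct off the axis.
They are analytic in $y$, and neither vanishes identically, as one sees at the
two points of the axis. So on a dense open set the rays are parametrized by
their directions, and the meridian radius is a simple eigenvalue of
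$\mathcal{R}$.

If none of these rays were a fold ray, the meridian radius would be locally
constant. The reflected rays in a meridian plane would then locally pass
through one point. An arc of the unit circle would thus be an arc of a conic
with a focus at $x$, which forces $x=0$. By Section~\ref{S:reflected} we obtain

\begin{theorem}
\label{T:ball}In a ball there is no exterior-exact backprojection formula at
any point other than the center.
\end{theorem}

\section{Acquisition surfaces with edges\label{S:edges}}

Suppose that near some boundary point $\Omega$ coincides with the wedge
\[
\{(r,\theta,\zeta):\ r>0,\ 0<\theta<\alpha,\ \zeta\in\mathbb{R}^{d-2}
\},\qquad0<\alpha<2\pi.
\]
Put $\nu=\pi/\alpha$. The Dirichlet heat kernel of the wedge at time $s$ is
\cite{CJ}
\begin{equation}
\frac{e^{-A/4s}}{\alpha s\,(4\pi s)^{(d-2)/2}}\sum_{l\geq1}I_{l\nu}\left(
\frac{rr^{\prime}}{2s}\right)  \sin l\nu\theta\,\sin l\nu\theta^{\prime},
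\label{E:heat}
\end{equation}
where $A=r^{2}+r^{\prime2}+|\zeta-\zeta^{\prime}|^{2}$. It is obtained from the
wave kernel $E_{\Omega}$ of the wedge by the injective transformation
\[
E_{\Omega}\mapsto(4\pi s^{3})^{-1/2}\int_{0}^{\infty}t\,e^{-t^{2}/4s}
E_{\Omega}\,dt.
\]
This transformation takes $\sqrt{\pi}\,4^{b-1/2}(t^{2}-B)_{+}^{1/2-b}
/\Gamma(3/2-b)$ to $s^{-b}e^{-B/4s}$. (In this section $\Gamma(\cdot)$ is the
gamma function.)

Substitute Poisson's integral
\[
I_{\beta}(v)=\frac{(v/2)^{\beta}}{\sqrt{\pi}\,\Gamma(\beta+1/2)}\int_{-1}
^{1}e^{v\xi}(1-\xi^{2})^{\beta-1/2}d\xi
\]
into (\ref{E:heat}). We find that for $t^{2}>A+2rr^{\prime}$ the coefficient of
$\sin l\nu\theta\,\sin l\nu\theta^{\prime}$ in $E_{\Omega}$ is
\begin{equation}
\frac{C\,(rr^{\prime})^{\beta}}{\Gamma(\beta+\frac{1}{2})\,\Gamma(\frac
{3-d}{2}-\beta)}\int_{-1}^{1}\frac{(1-\xi^{2})^{\beta-1/2}\,d\xi}
{(t^{2}-A+2rr^{\prime}\xi)^{\beta+(d-1)/2}},\qquad\beta=l\nu, \label{E:modes}
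\end{equation}
where $C\neq0$ depends only on $d$ and $\alpha$.

By the reflection formula for the gamma function, the factor containing gamma
functions grows at most polynomially in $l$. Therefore the series for
$E_{\Omega}$ converges geometrically, with all derivatives, in the region
\[
0<r,r^{\prime}<\varepsilon,\qquad|\zeta-\zeta^{\prime}|<\varepsilon,\qquad
t>3\varepsilon.
\]
Choose $\varepsilon$ so small that $\Omega$ coincides with the wedge within
distance $10\varepsilon$ of a point of the edge. Let $x=(r,\theta,\zeta
)\in\Omega$ be within distance $\varepsilon$ of that point. By the finite speed
of propagation, the wave kernels of $\Omega$ and of the wedge agree for
$t<4\varepsilon$.

Suppose that there is a formula at $x$. On the face $\theta^{\prime}=0$ we have
$H=(r^{\prime})^{-1}\partial_{\theta^{\prime}}E_{\Omega}$, so $\mathcal{D}H$ is
continuous in the region above. By Theorem~\ref{T:reduction} it vanishes there
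for $3\varepsilon<t<4\varepsilon$.

Multiply $\mathcal{D}H$ by $(r^{\prime})^{1-\nu}$ and let $r^{\prime
}\rightarrow0$. Only the term $l=1$ survives. If $\nu$ is not an integer, then
$1/\Gamma(\frac{3-d}{2}-\nu)\neq0$, because $d$ is odd. In that case
(\ref{E:modes}) gives
\begin{equation}
\left(  \partial_{t}^{2k}+\partial_{t}P(\partial_{x})\right)  \frac{r^{\nu
}\sin\nu\theta}{(t^{2}-r^{2}-|\zeta-\zeta^{\prime}|^{2})^{b}}=0,\qquad
b=\nu+\frac{d-1}{2}, \label{E:parity}
\end{equation}
at the point $x$. By analyticity, (\ref{E:parity}) holds for all
$t>3\varepsilon$.

Expand (\ref{E:parity}) at $t=\infty$. The operator $\partial_{t}^{2k}$
produces the powers $t^{-2b-2k-2j}$, $j\geq0$. The operator $\partial
_{t}P(\partial_{x})$ produces the powers $t^{-2b-1-2j}$. These two families are
disjoint, and the coefficient of $t^{-2b-2k}$ is a nonzero multiple of $r^{\nu
}\sin\nu\theta>0$. This contradiction proves

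\begin{theorem}
\label{T:edge}If there is an exterior-exact backprojection formula at every
point of $\Omega$, and $\Omega$ locally coincides with a wedge of angle
$\alpha$, then $\pi/\alpha$ is an integer.
\end{theorem}

\section{Classification of the domains\label{S:class}}

Suppose that there is a formula at every point of $\Omega$. By
Theorem~\ref{T:flat}, $\partial\Omega$ lies in a finite union of hyperplanes.
Let $Z$ be the union of those intersections of these hyperplanes that have
codimension at least three. Since $\Omega$ is Lipschitz, near every point of
$\partial\Omega\setminus Z$ it is a half-space or a single wedge. By
Theorem~\ref{T:edge}, the angle of each such wedge is a submultiple of $\pi$.

It follows that $\Omega$ is convex. Indeed, let the segments $[a,b]$ and
$[b,c]$ lie in $\Omega$. Suppose that $a$ lies on none of the hyperplanes and
that the triangle $abc$ misses $Z$. If $[a,c]\not\subset\Omega$, move
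$b^{\prime}$ from $b$ to $c$ until the segment $[a,b^{\prime}]$ first meets
$\partial\Omega$. This segment lies in $\overline{\Omega}$, and one of its
interior points is on the boundary of a half-space or of a convex wedge. So it
lies in one of the hyperplanes, which is impossible. Hence $[a,c]\subset\Omega$.
Any two points of $\Omega$ can be joined, after a small perturbation, by a
polygonal line to which this argument applies repeatedly. This proves
convexity.

By the theorem of Poincar\'{e} and Coxeter, a convex polytope whose dihedral
angles are submultiples of $\pi$ is a fundamental chamber of the discrete group
generated by the reflections in its faces \cite[Chapter 6]{Davis}. Thus
$\Omega$ is an alcove.

Finally, in Sections~\ref{S:curved} and \ref{S:edges} we used only the
vanishing of $\mathcal{D}H$ in regions where $\mathcal{D}E_{\Omega}$ is smooth
up to the face. If $E_{\Omega}(x,\cdot,\cdot)$ has nowhere dense support, this
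vanishing holds with $\mathcal{D}=1$, that is, with $k=0$ and $P=0$. Together
with Section~\ref{S:alcoves}, this proves our main result.

\begin{theorem}
\label{T:main}Let $d\geq3$ be odd, and let $\Omega\subset\mathbb{R}^{d}$ be a
bounded, piecewise smooth Lipschitz domain with connected exterior. The
following statements are equivalent.

\begin{enumerate}
\item There is an exterior-exact backprojection formula at every $x\in\Omega$.

\item The Dirichlet problem in $\Omega$ obeys the Huygens principle, in the
sense that $E_{\Omega}(x,\cdot,\cdot)$ has nowhere dense support for every
$x\in\Omega$.

\item $\Omega$ is an alcove.
\end{enumerate}
\end{theorem}

Alcoves were classified by Coxeter \cite{Cox}. Up to similarity, the list in 3D
consists of the cuboids, the right prisms over the triangles with angles
\[
\left(  \tfrac{\pi}{3},\tfrac{\pi}{3},\tfrac{\pi}{3}\right)  ,\qquad\left(
\tfrac{\pi}{2},\tfrac{\pi}{4},\tfrac{\pi}{4}\right)  ,\qquad\left(  \tfrac
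{\pi}{2},\tfrac{\pi}{3},\tfrac{\pi}{6}\right)  ,
\]
and the three tetrahedra
\begin{gather*}
\{1>z_{1}>z_{2}>z_{3}>0\},\qquad\{z_{1}>z_{2}>z_{3}>0,\ z_{1}+z_{2}<1\},\\
\{z_{1}>z_{2}>|z_{3}|,\ z_{1}+z_{2}<1\}.
\end{gather*}

The cuboids and the prisms appear in \cite{Ku11}. The arXiv version of that
paper also lists the pyramid with vertices $(0,0,0)$, $(a,0,0)$, $(0,a,0)$ and
$(0,0,a)$. Three of its dihedral angles equal $\arccos(1/\sqrt{3})$, so
Theorem~\ref{T:edge} excludes it. The reflection scheme described there works
if the last vertex is replaced by $(0,0,a/\sqrt{2})$, which gives the second
tetrahedron above. Formula (\ref{E:3d}) covers the other two as well.

\section*{Conclusions}

In odd dimensions, a causal FBP formula that is insensitive to exterior sources
exists exactly when the detectors lie on the boundary of an alcove. For all
other piecewise smooth closed surfaces, including the sphere, the influence of
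exterior sources cannot be removed by changing the weights, raising the order
of the filter, or adding more radii. At some points of the domain, an exact
causal reconstruction has to use the data on an open set of detectors and
times.

The result has several limitations. We have not treated even dimensions, where
even the free wave has a tail, or boundaries that are not piecewise smooth.
Condition (C) is used in an essential way in Section~\ref{S:reversal}. We have
removed it only for formulae that also allow a nonzero initial velocity.
Finally, Theorem~\ref{T:main} does not describe the surfaces admitting formulae
that are exact for interior sources only.

\end{document}
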